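\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gcl}{gcl}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
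\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fP}{\mathfrak{P}}

\title{Conjugacy width in anisotropic spin groups\\ without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avni and Meiri showed, under the GRH, that conjugacy classes have finite width in many anisotropic $S$-arithmetic spin groups, with a bound that is linear in the widths at the compact real places. We give a short proof of their theorem. The proof is unconditional, and it applies to every anisotropic form in at least $7$ variables that has Witt index at least two at some place of $S$.

The main tools are strong approximation and Chebotarev's theorem. Ultrapowers, central extensions, bounded generation and the Congruence Subgroup Property are not needed.
\end{abstract}

\section{Introduction}

\subsection{Main Result}

For a subset $X$ of a group $\Gamma$, let $X^N$ be the set of products of $N$ elements of $X$. For $\gamma\in\Gamma$, let $\gcl_\Gamma(\gamma)$ consist of $1$ and the conjugates of $\gamma^{\pm1}$. Its width $\wid_\Gamma(\gcl_\Gamma(\gamma))$ is the least $N$, possibly infinite, for which $\gcl_\Gamma(\gamma)^N$ is a subgroup. The group $\Gamma$ has finite conjugacy width if this number is finite for every $\gamma$.

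In arithmetic groups of higher rank, most bounds on width come from unipotent elements:
\begin{itemize}
\item Carter and Keller \cite{CK83} bounded the number of elementary matrices needed to express an element of $\SL_n(\mathbb Z)$, $n\ge3$. Bounded generation was later proved for Chevalley groups \cite{Tav90}, for many isotropic orthogonal groups \cite{ER06}, and for certain special linear groups over orders in division algebras \cite{AM25}.
\item An infinite anisotropic $S$-arithmetic subgroup of a simple group is never boundedly generated \cite{CRRZ22}.
\item Nevertheless, Avni and Meiri \cite{AM23} proved that many anisotropic spin groups have finite conjugacy width if the GRH holds. They compute the metaplectic kernel of an ultrapower of the group. The GRH enters through Artin's conjecture on primitive roots.
\end{itemize}

We prove the following theorem by a direct argument.

\begin{theorem}\label{thm:main}
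Let $K$ be a number field and let $S$ be a finite set of places of $K$ that includes the archimedean ones. Let $q$ be an anisotropic quadratic form on $K^n$, $n\ge7$, whose Witt index at some place $w_0\in S$ is at least $2$. Every $S$-arithmetic subgroup $\Gamma\subseteq\Spin_q(K)$ has finite conjugacy width. More precisely, there is a constant $C$ such that, for all $\gamma\in\Gamma$,
\[
\wid_\Gamma(\gcl_\Gamma(\gamma))\le C\cdot\max_{v}\ \wid_{\Spin_q(K_v)}\big(\gcl_{\Spin_q(K_v)}(\gamma)\big),
\]
where $v$ runs over the real places at which $q$ is definite.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of \cite{AM23}. That theorem assumes the GRH, $n\ge17$, and one of two conditions. The first is that $S$ contains a nonarchimedean place; the Witt index at such a place is at least $(n-4)/2$. The second is that $q$ splits over the $S$-adeles, the $S$-congruence kernel is trivial, and the Witt index at some $w_0\in S$ is at least $2$.
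\end{remark}

\subsection{Applications}

In \cite{AM23}, the main theorem is applied to verbal width, to bi-interpretability with $\mathbb Z$, and to flexible stability. These applications depend on the GRH only through the main theorem, so that assumption can now be dropped from them.

\subsection{Sketch of the proof}

Local computations show that a power $X$ of $\gcl_\Gamma(\gamma)$, of the expected size, is dense in an open subgroup of the adelic group. Write $x\approx y$ if $x^{-1}y$ lies in a bounded power of $X$. We have to show that the elements of a congruence subgroup fall into boundedly many classes under $\approx$. There are three steps.
\begin{enumerate}
\item A bounded power of $X$ moves a vector to every nearby vector of the same length. It follows that $hgh^{-1}\approx g$ for every rational isometry $h$, provided that $g$ is close to $1$ at the denominators of $h$. It also follows that we only need to consider the group $D^1$ of norm one elements in a quaternion algebra $D$.
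\item We write $g\in D^1$ as $AA'^{-1}$, where $A$ and $A'$ have the same trace. The condition on the traces is linear in $A$, so this amounts to representing $1$ by a ternary form.
\item Now $A'=uAu^{-1}$, and $u$ can be multiplied by any element of $K(A)^\times$. By Chebotarev's theorem, the denominators of $u$ can be moved to one or two primes, with much freedom. Step 1 then gives $A^m\approx A'^m$ for all multiples $m$ of some integer $m_1$. A second choice of $u$ gives the same for an integer $m_2$ prime to $m_1$. Hence $A\approx A'$ and $g\approx1$. A quadratic character can obstruct the first choice, in which case $g$ is equivalent to one fixed element.
\end{enumerate}

Step 1 is based on Kneser's argument \cite{Kne79}. An effective form of that argument, and local estimates like those in our appendix, were obtained by Avni and Meiri \cite{AM22} and used in \cite{AM23}; we include proofs of the versions we need. Steps 2 and 3 replace the metaplectic computation of \cite{AM23}. The idea of playing two coprime exponents against each other comes from the work on elementary matrices in \cite{BMS67,CK83}.

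\section{Notations}\label{sec:notations}

We keep $K,S,q,n,w_0,\Gamma$ as in Theorem \ref{thm:main}, and use the following notation.
\begin{itemize}
\item $O$ is the ring of $S$-integers and $S'=S\smallsetminus\{w_0\}$. At a finite place $v$, the ring of integers is $O_v$, the residue field is $k_v$, and $\pi$ is a uniformizer.
\item $\Ade_K$ is the ring of adeles and $\Ade$ is the ring of adeles without the component at $w_0$. Unless places are specified, ``close'' and ``dense'' refer to the topology of $\Ade$.
\item $V=K^n$, $\langle x,x\rangle=q(x)$, $G=\Spin(V)$, and $\theta$ is the spinor norm. Every subspace $W\subseteq V$ is nondegenerate, and $\Spin(W)\subseteq G$. By Hasse--Minkowski, $q$ is definite at some real place. This place lies in $S'$.
\item An isometry $h$ of $V$ induces an automorphism $g\mapsto hgh^{-1}$ of $G$. The reflection in a vector $a$ commutes with $\Spin(a^\perp)$, which is the stabilizer of $a$.
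\item We fix an embedding $G\subseteq\GL_d$ for which $\Gamma\subseteq G(O)$. For $v\notin S$ and $\ell\ge0$, $G_v(\ell)$ is the group of elements of $G(O_v)$ that are congruent to $1$ modulo $\pi^\ell$.
\item An open subgroup $U=\prod_{v\neq w_0}U_v$ of $G(\Ade)$ is \emph{admissible} if $U_v=G(K_v)$ for $v\in S'$ and $U_v\subseteq G(O_v)$ for $v\notin S$.
\item A \emph{normal set} in a group is a subset that contains $1$ and is invariant under inversion and conjugation. We put $[x,y]=xyx^{-1}y^{-1}$.
\end{itemize}

We will use four classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Strong approximation, \cite[Theorem 7.12]{PR94}.) Let $H$ be $\Spin(W)$, where $\dim W\ge3$ and $W$ is isotropic at $w_0$, or let $H$ be the norm one group of a quaternion algebra split at $w_0$. Then $H(K)$ is dense in $H(\Ade)$.
\item\label{F2} (\cite[\S\S63, 66, 91, 101]{OM}.) A quadratic space over $K$ embeds in another one if it does so at every place. At a finite place, an embedding exists whenever the codimension is at least $3$. If $\dim W\ge3$, over $K$ or over $K_v$, then the spinor norms of $\SO(W)$ are the nonzero elements that are positive at the real places where $W$ is definite.
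\item\label{F3} (\cite[\S92]{OM}.) Let $M$ be a unimodular lattice over $O_v$, where $v\nmid2$. If its rank is at least $2$, then every unit is a value of $q$ on $M$ and a spinor norm from $\SO(M)$. If its rank is at least $3$, then it represents all of $O_v$. An isometry between unimodular sublattices of corank at least $2$ is induced by an element of $\Spin(M)$.
\item\label{F4} (Class field theory and Chebotarev's theorem, \cite[Chapters VI, VII]{Neu}.) Let $L$ be a number field and let $\cU\subseteq\Ade_L^\times$ be an open subgroup. Every coset of $L^\times\cU$ contains the uniformizer $\pi_\fP$ for infinitely many primes $\fP$ of degree one over $\mathbb Q$.
\end{enumerate}

For $v\in S'$, the group $G(K_v)$ has no proper open subgroup of finite index. So, by \ref{F1}, the closure of any finite index subgroup of $G(O)$ contains an admissible subgroup.

\begin{lemma}\label{lem:cover}
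Suppose that a group $\Delta$ is generated by a symmetric set $Y\ni1$ and is covered by $k$ left translates of $Y$. Then $\Delta=Y^{3k}$.
\end{lemma}

\begin{proof}
Two elements of one translate are at distance at most $2$ in the Cayley graph. A geodesic of length $3k$ would contain $k+1$ elements at mutual distance at least $3$.
\end{proof}

\section{Approximation on quadrics}

\subsection{Pairs of vectors}

The first lemma provides the isotropy at $w_0$ that \ref{F1} requires.

\begin{lemma}\label{lem:hyperbolic}
Every nonzero $a\in V$ has a neighborhood $\cN_a\subseteq V\otimes\Ade$ with the following property. If $x,y\in V\cap\cN_a$ are distinct and $q(x)=q(y)=q(a)$, then $\langle x,y\rangle\ne0$ and $x,y$ span a plane that is hyperbolic at $w_0$.
\end{lemma}

\begin{proof}
Let $t=\langle x,y\rangle/q(a)$. The number $1-t=q(x-y)/2q(a)$ is nonzero, because $q$ is anisotropic, and it is close to $0$ in $\Ade$. By the product formula, $|t|_{w_0}$ is as large as we wish if $\cN_a$ is small. Then $t^2-1$ is a nonzero square in $K_{w_0}$.
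\end{proof}

If such a plane lies in a subspace $W$ of Witt index at least $2$ at $w_0$, then its orthogonal complement in $W$ is isotropic at $w_0$.

\begin{lemma}\label{lem:pairs}
Let $W=P\perp Z$ be a subspace of $V$, where $\dim Z\ge3$ and $Z$ is isotropic at $w_0$. Let $\cV\subseteq\Spin(W)(\Ade)$ be open. If an isometric embedding $P\to W$, defined over $K$, is induced by some $k\in\cV$, then it is induced by a rational element of $\cV$.
\end{lemma}

\begin{proof}
By Witt's theorem, the embedding is induced by some $f\in\SO(W)$. Since $f^{-1}k_v$ fixes $P$, the spinor norm $\theta(f)$ is positive at the real places where $Z$ is definite. By \ref{F2}, we can multiply $f$ by an element of $\SO(Z)$ and assume that it lifts to $\tilde f\in\Spin(W)(K)$. Now apply \ref{F1} to $\tilde f^{-1}k\in\Spin(Z)(\Ade)$.
\end{proof}

\subsection{Single vectors}

The next lemma is standard. In dimension $3$, its hypothesis excludes the classical spinor exceptions; compare \cite{CX09}.

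\begin{lemma}\label{lem:quadric}
Let $Z\subseteq V$ be isotropic at $w_0$, with $\dim Z\ge3$, and let $r\in K^\times$. Let $\Omega=\prod\Omega_v$ be a nonempty open subset of $\{x\in Z\otimes\Ade\mid q(x)=r\}$. If $\dim Z=3$, assume that there is a place $v_1\notin S$, $v_1\nmid 2$, such that
\begin{enumerate}
\item $r\det Z$ has odd valuation at $v_1$;
\item two points of $\Omega_{v_1}$ differ by an element of $\SO(Z_{v_1})$ whose spinor norm is a nonsquare unit.
\end{enumerate}
Then $\Omega$ contains a rational point.
\end{lemma}

\begin{proof}
By \ref{F2} there is $x_0\in Z$ with $q(x_0)=r$. By Witt's theorem and \ref{F3}, $\sigma x_0\in\Omega$ for some $\sigma\in\SO(Z)(\Ade)$. We may multiply $\sigma$ on the right by adelic rotations of $Z\cap x_0^\perp$. We claim that $\sigma$ can be chosen so that $\theta(\sigma)$ is represented by some $c\in K^\times$.

If $\dim Z\ge4$, choose $c$ with the sign of $\theta(\sigma_v)$ at each real place $v\neq w_0$, and use \ref{F2} and \ref{F3}. If $\dim Z=3$, the spinor norms of the rotations of $Z\cap x_0^\perp$ are the norms from $E=K(\sqrt{-r\det Z})$. The group $K^\times N_{E/K}(\Ade_E^\times)$ has index $2$ in $\Ade_K^\times$. It does not contain the nonsquare units at $v_1$, because $E$ ramifies there. So one of the two given points of $\Omega_{v_1}$ leads to a suitable $\sigma$.

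The number $c$ is positive wherever $Z$ is definite, so $c=\theta(f)$ for some $f\in\SO(Z)$. Then $\sigma f^{-1}$ lifts to $\Spin(Z)(\Ade)$. If $g$ is a rational approximation to the lift, then $gfx_0\in\Omega$.
\end{proof}

\section{Kneser's argument}

\begin{proposition}\label{prop:Kneser}
Let $W\subseteq V$ have dimension at least $5$ and Witt index at least $2$ at $w_0$, and let $H=\Spin(W)$. Let $a\in W$ and $\delta\in H(K)$ satisfy $a\ne\delta a\in\cN_a$, and let $\cV$ be a neighborhood of $1$ in $H(\Ade)$. If $g\in H(K)$ is close enough to $1$, then $ga=sa$, where $s$ is a product of four elements of the form $k\delta^{\pm1}k^{-1}$ with $k\in H(K)\cap\cV$.
\end{proposition}

\begin{proof}
Scale $q$ so that $q(a)=1$. Put $c_0=\delta a$ and $t=\langle a,c_0\rangle$. By Lemma \ref{lem:hyperbolic}, $t\ne0,\pm1$. We may assume that $\cV=\prod\cV_v$ is open and that $\cV a\subseteq\cN_a$. Fix a lattice $M\subseteq W$ and a finite set of places $\Sigma\supseteq S'$, not containing $w_0$, such that at every other place $v\ne w_0$ the lattice $M_v$ is unimodular and contains $a$ and $c_0$, the number $2(1-t^2)$ is a unit, and $\cV_v=\Spin(M_v)$. We call these other places \emph{good}.

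A pair of vectors is an \emph{edge} if it equals $(ka,kc_0)$ for some $k\in H(K)\cap\cV$, and a \emph{$v$-edge} if it has this form with $k\in\cV_v$. Edges have the following properties.
\begin{enumerate}[(a)]
\item If $(x,y)$ is an edge, then $y=k\delta k^{-1}x$ with $k\in H(K)\cap\cV$.
\item A rational pair that is a $v$-edge for all $v\ne w_0$ is an edge, by Lemmas \ref{lem:hyperbolic} and \ref{lem:pairs}.
\item The $v$-edges are open among the pairs with the Gram matrix of $(a,c_0)$, because orbit maps are submersions. If $v$ is good, they are exactly the pairs in $M_v$ with this Gram matrix, by \ref{F3}.
\end{enumerate}

By \ref{F1}, there is an element of $H(K)\cap\cV$ that fixes $c_0$ and moves $a$ to a vector $b_0$ outside the span of $a$ and $c_0$. Thus $(a,c_0)$ and $(b_0,c_0)$ are edges. Let $g$ be close to $1$. Then so is $g'=\delta g\delta^{-1}$, and $b=\delta ga=g'c_0$ is close to $c_0$. We will find $b'$ and $c$ such that
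\[
(a,c),\qquad(b',c),\qquad(b',b)
\]
are edges. By (a), this moves $a$ to $b$ using three conjugates of $\delta^{\pm1}$. The fourth factor of $s$ is $\delta^{-1}$.

\medskip\noindent{\bf Step 1: the choice of $b'$.} Take $b'=kg'b_0$, where $k\in H(K)$ fixes $b$, is close to $1$ at $\Sigma$, and is integral at the good places. Then $(b',b)$ is an edge and $b'$ is close to $b_0$ at $\Sigma$. At any finite set of good places, (c) and \ref{F1} allow $b'$ to approximate any $y\in M_v$ with $q(y)=1$ and $\langle y,b\rangle=t$. Since $b$ is close to $c_0$, we have $\langle a,b\rangle\ne-t,\pm1$. We can therefore impose two conditions.
\begin{enumerate}[(i)]
\item \emph{$b'\not\equiv-a$ modulo every good place.} Such a congruence is possible only at the finitely many places dividing $\langle a,b\rangle+t$. At each of them, the two allowed vectors $y$ and $2tb-y$ are incongruent, so one of them will do.
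\item \emph{$1-\langle a,b'\rangle$ is a uniformizer at some good place $v_1$.} Choose $v_1$ not dividing $(\langle a,b\rangle+t)(1-\langle a,b\rangle^2)$. There $a$ and $b$ span a unimodular plane of corank at least $3$, so $\langle a,y\rangle$ can be prescribed, by \ref{F3}.
\end{enumerate}

\noindent{\bf Step 2: the choice of $c$.} Let $Z=W\cap\{a,b'\}^\perp$. It is isotropic at $w_0$ by Lemma \ref{lem:hyperbolic}. The solutions of $q(c)=1$, $\langle a,c\rangle=\langle b',c\rangle=t$ are
\[
c=\frac{t(a+b')}{1+\langle a,b'\rangle}+z,\qquad z\in Z,\qquad q(z)=r:=1-\frac{2t^2}{1+\langle a,b'\rangle}.
\]
Let $\Omega_v$ be the set of solutions $z$ over $K_v$ for which $(a,c)$ and $(b',c)$ are $v$-edges. By (b), it is enough to verify the hypotheses of Lemma \ref{lem:quadric}.

The vectors $a,b_0,c_0$ are independent, and $b'$ is close to $b_0$ at $\Sigma$. Hence $r\neq0$, and for $v\in\Sigma$ the implicit function theorem gives a solution $c$ close to $c_0$. By (c), $\Omega_v\ne\emptyset$.

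Let $v$ be good. Write $b'-a=\pi^j(\alpha a+y)$, where $y\perp a$ and $\alpha a+y$ is primitive in $M_v$. Then $y$ is primitive. For $j=0$ this follows from (i). For $j>0$ it follows from $2\alpha=-\pi^jq(\alpha a+y)$. We need $c=ta+c'$, where $c'$ lies in the unimodular lattice $M'=M_v\cap a^\perp$ and
\[
\langle c',y\rangle=-t\alpha,\qquad q(c')=1-t^2.
\]
If $q(y)$ is a unit, solve the first equation by a multiple of $y$, and then the second by adding a vector from $M'\cap y^\perp$, which is unimodular of rank at least $3$. Otherwise $y$ lies in a hyperbolic plane of $M'$. This plane contains an isotropic vector $y^*$ with $\langle y^*,y\rangle=1$, and its complement $M''$ in $M'$ is unimodular of rank at least $2$. Take $c'=-t\alpha y^*+c''$, where $c''\in M''$ and $q(c'')=1-t^2$.

At $v_1$ the second case occurs, and $\SO(M'')$ preserves $\Omega_{v_1}$. Moreover, $r\equiv1-t^2$ is a unit there, while $\det Z=(1-\langle a,b'\rangle^2)\det W$ has odd valuation. By \ref{F3}, the remaining hypotheses of Lemma \ref{lem:quadric} hold.
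\end{proof}

\section{Dense normal sets}

This section proves the following theorem, which is the global part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:dense}
There is $N=N(n)$ with the following property. Let $U$ be admissible, let $\Lambda=G(K)\cap U$, and let $X$ be a normal set in $\Lambda$ that is dense in $U$. Then $\Lambda$ is covered by four translates of $X^N$.
\end{theorem}

Fix $U,\Lambda,X$. We write $x\approx y$ if $x,y\in\Lambda$ and $x^{-1}y\in X^N$. The exponent $N$ may grow from one statement to the next, but \emph{it always depends only on $n$}. Since $X$ is normal, such relations can be inverted, and a bounded number of them can be multiplied or chained.

By Corollary \ref{cor:commutators}, there is an admissible $U'\subseteq U$ in which every element is a product of $N_0=N_0(n)$ commutators of elements of $U$.

\subsection{Conjugation by rational isometries}

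\begin{lemma}\label{lem:conj}
Let $h$ be an isometry of $V$. Then $hgh^{-1}\approx g$ for all $g\in G(K)$ close enough to $1$.
\end{lemma}

\begin{proof}
Since $h$ is a product of at most $n$ reflections, we may assume that it is the reflection in a vector $a$. Let $\cV=U\cap h^{-1}Uh$. Both $X\cap\cV$ and $h^{-1}Xh\cap\cV$ are dense in $\cV$. Choose $\delta_1$ in the first set and $\delta_2$ in the second so that $\delta=[\delta_1,\delta_2]$ satisfies $a\ne\delta a\in\cN_a$. Both $\delta$ and $h\delta h^{-1}$ lie in $X^2$. By Proposition \ref{prop:Kneser}, every $g$ close to $1$ is $sg_1$, where $g_1a=a$ and $s,hsh^{-1}\in X^8$. As $h$ commutes with $g_1$, we get $hgh^{-1}g^{-1}=(hsh^{-1})s^{-1}\in X^{16}$.
\end{proof}

Only the denominators of $h$ matter here:

\begin{lemma}\label{lem:conj.T}
Let $T$ be a finite set of places outside $S$, and let $h$ be an isometry of $V$ that normalizes $U_v$ for all $v\notin S\cup T$. Then $hgh^{-1}\approx g$ for every $g\in G(K)\cap U'$ that is close enough to $1$ at the places of $T$.
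\end{lemma}

\begin{proof}
The adele that equals $g$ outside $T$ and $1$ at $T$ is a product of $N_0$ commutators of elements of $\cV=U\cap h^{-1}Uh$. Approximate it by a product $s$ of $N_0$ commutators $[\delta_1,\delta_2]$, with $\delta_1\in X\cap\cV$ and $\delta_2\in h^{-1}Xh\cap\cV$. Then $s$ and $hsh^{-1}$ lie in $X^{2N_0}$, and Lemma \ref{lem:conj} applies to $s^{-1}g$. Hence $hgh^{-1}\approx h(s^{-1}g)h^{-1}\approx s^{-1}g\approx g$.
\end{proof}

\subsection{Reduction to a quaternion algebra}

Choose a quaternion algebra $D$ over $K$ that splits at $w_0$ and ramifies at every real place other than $w_0$. It is a division algebra. Since $n\ge7$, at each real place $V$ has a definite subspace of dimension $4$. So, by \ref{F2}, for $\alpha\in K^\times$ with suitable signs, the space $(D,\alpha\Nrd)$ embeds in $V$. We identify $D$ with its image. It has Witt index $2$ at $w_0$, and $\Spin(D)=D^1\times D^1$, where $D^1$ is the group of elements of reduced norm $1$.

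\begin{lemma}\label{lem:reduction}
Let $\cV$ be a neighborhood of $1$ in $\Spin(D)(\Ade)$. For every $g\in\Lambda$ there is a rational $g'\in\cV$ with $g\approx g'$.
\end{lemma}

\begin{proof}
Choose subspaces $V=W_n\supset\dots\supset W_4=D$ with $\dim W_m=m$. We prove the statement for $W_m$ in place of $D$, by descending induction. For $m=n$ it is the density of $X$.

Let $m\ge5$ and write $W_m=W_{m-1}\perp Ka$. Choose $\delta_1\in\Spin(W_m)(K)$ noncentral and close to $1$. Then choose $\delta_2\in\Spin(W_m)(K)$ so close to $1$ that Lemma \ref{lem:conj} gives $\delta:=[\delta_1,\delta_2]\approx1$, and such that $\delta a\ne a$. Apply Proposition \ref{prop:Kneser} to $\delta$ and a small neighborhood of $1$ contained in $U$. For every $g\in\Spin(W_m)(K)$ close enough to $1$, it gives $s\approx1$ with $s^{-1}g\in\Spin(W_{m-1})(K)$. The element $s^{-1}g$ lies in any prescribed neighborhood of $1$ if $\delta$, the conjugating elements and $g$ are close enough to $1$.
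\end{proof}

From now on, we identify $D^1$ with either one of the two factors of $\Spin(D)$. An element $u\in D^\times$ defines an isometry $h_u$ of $V$, which is $z\mapsto uzu^{-1}$ on $D$ and the identity on $D^\perp$. It acts on $D^1\subseteq G$ as conjugation by $u$.

Let $e=(2[K:\mathbb Q]+2)!$. For any number field $L$, let $\chi_m:\Ade_L^\times\to(\mathbb Z/m)^\times$ be the cyclotomic character. It is trivial on $L^\times$, is compatible with norm maps, and sends $\pi_\fP$ to the absolute norm of $\fP$ when $\fP\nmid m$. We fix the following data.
\begin{itemize}
\item An open subgroup $\cK=\prod_v\cK_v$ of $D^\times(\Ade_K)$ such that $\cK_{w_0}\supseteq D^1(K_{w_0})$, $\chi_e(\Nrd\cK)=1$, and $h_u$ normalizes $U_v$ and $U'_v$ whenever $v\notin S$ and $u\in\cK_v$.
\item An open neighborhood $\cV=\prod\cV_v$ of $1$ in $D^1(\Ade)$ that lies in $U'$ and, when regarded as a set of vectors of $D\otimes\Ade$, in $\cN_1$. By Lemma \ref{lem:hyperbolic}, $K(A)$ splits at $w_0$ for every rational $A\ne1$ in $\cV$.
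\item An order $\cO\subseteq D$ and a finite set of places $\Sigma\supseteq S'$, not containing $w_0$, such that every other place $v\neq w_0$ is \emph{good}. This now means that $v\nmid e$, $|k_v|\ge7$, $\cO_v=\Mat_2(O_v)$, $\cK_v=\GL_2(O_v)$ and $\cV_v=\SL_2(O_v)$.
\item A good place $v_-$ with $|k_{v_-}|\equiv-1\pmod e$. It exists by Chebotarev's theorem: $K$ has a real place, so complex conjugation belongs to the Galois group of $K(\zeta_e)/K$.
\end{itemize}

\subsection{Quaternions as commutators}

\begin{lemma}\label{lem:commutator}
Let $\cW$ be a nonempty open subset of $\cV$. There is a nonempty open set $\Theta\subseteq D^1(\Ade)$ in which every rational element can be written as $g=AA'^{-1}$, where $A\in\cW\cap D^1(K)$, $A\ne\pm1$, and $A'=\kappa A\kappa^{-1}$ for some $\kappa\in\cK$.
\end{lemma}

\begin{proof}
We may assume that $\cW=\prod\cW_v$ and $\pm1\notin\cW$. For this proof, enlarge $\Sigma$ so that $\cW_v=\SL_2(O_v)$ at the good places. Choose a rational $A_0\in\cW$, and choose $k\in D^1(K)$ that lies in $\cK_v$ for $v\in\Sigma$ and does not commute with $A_0$. Put $g_0=[A_0,k]$, so that $g_0^{-1}A_0=kA_0k^{-1}$. Fix a good place $v_1$. Let $\Theta$ consist of the $g$ that are close to $g_0$ at $\Sigma$, are integral at the good places, and for which $2-\tr g$ is a uniformizer at $v_1$.

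Let $g\in\Theta$ be rational, and write $A'=g^{-1}A$. The equation $\tr A'=\tr A$ says that $A$ lies in the ternary space $Z=D\cap(g-1)^\perp$. This space is isotropic at $w_0$, and the determinant of $\Nrd$ on it is $\Nrd(g-1)=2-\tr g$. We look for $A\in Z$ with $\Nrd A=1$, subject to the following open conditions. Each of them makes $A$ and $A'$ conjugate under $\cK_v$.

\emph{At $v\in\Sigma$, we require $A$ to be close to $A_0$.} This is possible because $A_0\perp g_0-1$ and $g_0\neq 1$. Then $B=k^{-1}A'k$ is also close to $A_0$, and it has the same trace as $A$. The element $(B-\bar A)(A-\bar A)^{-1}$ is close to $1$ and conjugates $A$ to $B$.

\emph{At a good place $v$, we require $A$ to be integral, and $A,A'$ to be nonscalar modulo $v$.} Both are then $\GL_2(O_v)$-conjugate to the same companion matrix. If $v\nmid2-\tr g$, then $Z_v\cap\cO_v$ is unimodular, so an integral $A$ exists. The second requirement is then automatic, since $A\equiv\pm1$ or $A'\equiv\pm1$ would give $\tr g\equiv2$.

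Suppose that $v\mid2-\tr g$, and write $g-1=\pi^jz$ with $z$ primitive. From $\tr(g-1)=-\Nrd(g-1)$ we get $\tr z\equiv0$. Thus, in a suitable basis, $z$ has zero diagonal modulo $v$, and the diagonal matrices are orthogonal to $z$ modulo $v$. They lift to a hyperbolic plane in $Z_v\cap\cO_v$, whose vectors of norm $1$ are elements $A_x\equiv\diag(x,x^{-1})$, $x\in O_v^\times$. Every $A_x$ with $x\not\equiv\pm1$ is allowed. Since $|k_v|\ge7$, both squares and nonsquares $x$ occur, and the rotation $A_x\mapsto A_{\mu x}$ of the plane has spinor norm $\mu$.

In particular, the hypotheses of Lemma \ref{lem:quadric} hold at $v_1$, and we obtain a rational $A$. Finally, $K(A)$ splits at $w_0$, so its norm map onto $K_{w_0}^\times$ is surjective. Hence $A$ and $A'$ are conjugate under $D^1(K_{w_0})\subseteq\cK_{w_0}$.
\end{proof}

\subsection{Coprime exponents}

Suppose that $A,A'\in D^1(K)$ are noncentral and that $A'=\kappa A\kappa^{-1}$ with $\kappa\in\cK$. By the Skolem--Noether theorem, $A'=uAu^{-1}$ for some $u\in D^\times$. The element $\xi=u^{-1}\kappa$ commutes with $A$, so it is an idele of $L=K(A)$. Let $\psi:\Ade_L^\times\to\{\pm1\}$ be the character of the extension $L(\sqrt A)/L$.

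\begin{lemma}\label{lem:coprime}
In this situation, assume that $A\in U'$, that $A$ has two distinct eigenvalues modulo $v_-$ which are squares in $k_{v_-}$, and that $\psi(\xi)=1$. Then $A\approx A'$.
\end{lemma}

\begin{proof}
Let $\cU=\cK\cap\Ade_L^\times$. Suppose that
\begin{equation}\label{eq:class}
\xi\in L^\times\Ade_K^\times\,\cU\cdot\prod_i\pi_{\fP_i},
\end{equation}
where the primes $\fP_i$ lie over good places that split in $L$. Let $T$ be the set of these places. Since $u\xi\in\cK$, we can multiply $u$ by an element of $L^\times$ so that $u\in K_v^\times\cK_v$ for all $v\notin T$. Then Lemma \ref{lem:conj.T} applies to $h_u$. Let $o_i$ be the order of $A$ modulo $\fP_i$, and let $p_i$ be the residue characteristic. If $j$ is large and $m$ is divisible by $\prod o_ip_i^j$, then $A^m$ is close to $1$ at $T$. Hence
\begin{equation}\label{eq:powers}
A^m\approx A'^m\qquad\text{for all multiples $m$ of }\prod_io_ip_i^j.
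\end{equation}
We apply this twice. In each use of \ref{F4}, we discard the finitely many primes that are ramified in $L/K$ or do not lie over good places.

\emph{First choice.} Let $\fP_1$ lie over $v_-$, so that $\chi_e(\pi_{\fP_1})=-1$ and $\psi(\pi_{\fP_1})=1$. We have $\psi(\xi)=1$, and also $\chi_e(\xi)=1$ because $N_{L/K}\xi=\Nrd(u)^{-1}\Nrd(\kappa)$. By \ref{F4}, there is a prime $\fP_2$ with
\[
\pi_{\fP_2}\in\xi\pi_{\fP_1}^{-1}L^\times(\cU\cap\ker\chi_e\cap\ker\psi).
\]
Then \eqref{eq:class} holds. For $i=1,2$, the absolute norm of $\fP_i$ is $-1$ modulo $e$, and $A$ is a square modulo $\fP_i$. So $o_i$ divides an integer congruent to $-1$ modulo $e/2$. As $4\mid e$, both $o_i$ and $p_i$ are prime to $e$. Thus \eqref{eq:powers} holds for the multiples of an integer $m_1$ prime to $e$.

\emph{Second choice.} Regard $x\in\widehat{\mathbb Z}^\times$ as an idele of $K$, and hence of $L$. For a prime number $\ell$ we have $\chi_\ell(x)=x_\ell^{-[L:\mathbb Q]}$. Every prime $\ell\mid m_1$ satisfies $\ell-1>[L:\mathbb Q]$, by the choice of $e$. So we can choose $x$ with $\chi_\ell(\xi x)\ne1$ for all $\ell\mid m_1$. By \ref{F4}, there is a prime $\fP$ of degree one, with residue characteristic $p\nmid m_1$, such that
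\[
\pi_\fP\in\xi xL^\times(\cU\cap\ker\chi_{m_1}).
\]
Again \eqref{eq:class} holds, and $p\not\equiv1\pmod\ell$ for all $\ell\mid m_1$. Thus \eqref{eq:powers} holds for the multiples of an integer $m_2=(p-1)p^j$ prime to $m_1$.

Write $1=am_1+bm_2$. Then $A=A^{am_1}A^{bm_2}\approx A'^{am_1}A'^{bm_2}=A'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

It remains to deal with the sign $\psi(\xi)$. By \ref{F4}, there is a good place $v_+\ne v_-$ whose uniformizer lies in $K^\times\Nrd\cK$. Let $\eta\in D^\times(\Ade_K)$ be $\diag(\pi,1)$ at $v_+$ and $1$ elsewhere. Choose $\kappa_1\in\cK$ with $\Nrd(\kappa_1\eta)\in K^\times$. By \ref{F2}, this number is $\Nrd y$ for some $y\in D^\times$, and by \ref{F1}, $\kappa_1\eta y^{-1}\in\cK D^1(K)$. So there is an element
\[
u_0\in D^\times\cap\cK\eta.
\]

Choose a rational $A_0\in\cV$ that is congruent to $\diag(x_\pm,x_\pm^{-1})$ modulo $v_\pm$, where $x_-$ is a square, $x_+$ is a nonsquare, and neither of them is $1$ or $-1$. Let $\cW\subseteq\cV$ be an open neighborhood of $A_0$ on which these congruences persist, and which is so small that Lemma \ref{lem:conj} applies to $h_{u_0}$ on $A_0^{-1}\cW$. Let $\Theta$ be given by Lemma \ref{lem:commutator}. We claim that every rational $g\in\Theta$ satisfies
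\begin{equation}\label{eq:two}
g\approx1\qquad\text{or}\qquad g\approx[A_0,u_0].
\end{equation}

Write $g=AA'^{-1}$ as in Lemma \ref{lem:commutator}, and let $\kappa,u,\xi,L,\psi$ be as in Lemma \ref{lem:coprime}. If $\psi(\xi)=1$, that lemma gives $g\approx1$.

Suppose that $\psi(\xi)=-1$. At $v_+$, the matrix $A$ is diagonalized by some $k\equiv1\pmod\pi$. The element $\eta'=k\eta k^{-1}$ lies in $\cK\eta$, and it is a uniformizer at a prime of $L$ over $v_+$. Since $x_+$ is a nonsquare, $\psi(\eta')=-1$. Write $u_0=\kappa_0\eta'$ with $\kappa_0\in\cK$, and put
\[
A''=u_0Au_0^{-1}=\kappa_0A\kappa_0^{-1}\in U'.
\]
Both $uu_0^{-1}$ and $\kappa\kappa_0^{-1}$ conjugate $A''$ to $A'$. The idele of $K(A'')$ attached to them is $u_0(\xi\eta')u_0^{-1}$, and $\psi(\xi\eta')=1$. So Lemma \ref{lem:coprime} gives $A'\approx A''$. With $A_1=A_0^{-1}A$, Lemma \ref{lem:conj} gives
\[
A'\approx(u_0A_0u_0^{-1})(u_0A_1u_0^{-1})\approx(u_0A_0u_0^{-1})A_1.
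\]
Hence $g=A_0A_1A'^{-1}\approx[A_0,u_0]$. This proves \eqref{eq:two}.

Translate $\Theta$ by the inverse of one of its rational points. We get a neighborhood of $1$ in $D^1(\Ade)$ whose rational points lie in two translates of $X^N$ by elements of $\Lambda$. This holds for both factors of $\Spin(D)$, so Theorem \ref{thm:dense} follows from Lemma \ref{lem:reduction}.\qed

\section{Finite conjugacy width}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gamma$ is central, then the widths on the two sides of the inequality are equal. Let $\gamma$ be noncentral, and let $\omega\ge1$ be the maximum on the right-hand side. It is finite by Proposition \ref{prop:local}. Let $N=N(n)$ be large enough for Theorem \ref{thm:dense}, Proposition \ref{prop:local} and Corollary \ref{cor:commutators}.

Let $\Gamma_0$ be the normal core of $\Gamma$ in $G(O)$, let $k=[G(O):\Gamma_0]$, and fix an admissible $U$ in the closure of $\Gamma_0$. Call a normal set in $\Gamma_0$ \emph{thick} if its closure contains an admissible subgroup. The set
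\[
Y=\{x\gamma x^{-1}y\gamma^{-1}y^{-1}\mid x,y\in\Gamma_0\}^{N\omega}\subseteq\Gamma_0\cap\gcl_\Gamma(\gamma)^{2N\omega}
\]
is thick. Indeed, in the notation of Proposition \ref{prop:local}, its closure contains
\[
U_1=\prod_{v\in S'}G(K_v)\times\prod_{v\notin S}G_v(\ell_v+c_v).
\]

We first pass to a set that is normal in $G(O)$. If $Y_1$ and $Y_2$ are thick, then $Y_1^{2N}\cap Y_2^{2N}$ contains all products of $N$ commutators $[y_1,y_2]$ with $y_i\in Y_i$. By Corollary \ref{cor:commutators}, it is thick. The set $Y$ has at most $k$ conjugates under $G(O)$, so, by induction,
\[
X=\bigcap_{g\in G(O)}g\,Y^{(2N)^k}g^{-1}
\]
is thick. Choose an admissible $U_2\subseteq U_1$ in its closure. By Theorem \ref{thm:dense}, applied to $X\cap U_2$, the group $G(K)\cap U_2$ is covered by four translates of $X^N$. By density, $G(K)\cap U_1\subseteq(G(K)\cap U_2)Y$. So $G(K)\cap U_1$ is covered by four translates of $\gcl_\Gamma(\gamma)^{C_1\omega}$, where $C_1$ does not depend on $\gamma$.

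Let $\Delta$ be the group generated by $\gcl_\Gamma(\gamma)$. The center of $G$ has order at most $4$, so the image of $\gamma$ in $\prod_{v\notin S}G_v(0)/G_v(\ell_v)$ is a central element of order dividing $4$. Therefore
\[
[\Delta:\Delta\cap U_1]\le C_2:=4\prod_{v\notin S}|k_v|^{c_vd^2},
\]
and $C_2$ does not depend on $\gamma$. Thus $\Delta$ is covered by $4C_2$ translates of $\gcl_\Gamma(\gamma)^{C_1\omega}$. By Lemma \ref{lem:cover}, the theorem holds with $C=12C_1C_2$.
\end{proof}

\appendix

\section{Conjugacy classes in local spin groups}

The results of this appendix are variants of results in \cite[\S3]{AM22}. We use two published theorems.
\begin{itemize}
\item Every element of a compact connected semisimple Lie group is a commutator \cite{Got49}.
\item If $F$ is a finite simple group of Lie type of rank at most $n$ and $\mathcal C\ne\{1\}$ is a conjugacy class, then $\mathcal C^m=F$ for some $m$ that depends only on $n$ \cite[Theorem 1.1]{LS01}.
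\end{itemize}

For a noncentral $\gamma\in G(O)$ and $v\notin S$, let $\ell_v$ be the largest $\ell\ge0$ such that $\gamma$ is congruent modulo $\pi^\ell$ to a central element of $G(O_v)$. It is zero for almost all $v$.

\begin{proposition}\label{prop:local}
There is $N=N(n)$ such that, for every admissible $U$, there are integers $c_v\ge0$ $(v\notin S)$, almost all zero, with the following property. Let $\gamma\in G(O)$ be noncentral, and let $Y_v=\{x\gamma x^{-1}y\gamma^{-1}y^{-1}\mid x,y\in U_v\}$.
\begin{enumerate}
\item If $q$ is definite at $v$, then the width $\omega_v$ of $\gcl_{G(K_v)}(\gamma)$ is finite, and $Y_v^{\omega_v}=G(K_v)$.
\item At every other place $v\in S'$, we have $Y_v^N=G(K_v)$.
\item If $v\notin S$, then $Y_v^N\supseteq G_v(\ell_v+c_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fg$ be the Lie algebra of $G$ and let $r=(\dim G)^2$. The group $G(K)\cap U$ is Zariski dense, so it acts absolutely irreducibly on $\fg$. By Burnside's theorem, it contains elements $y_1,\dots,y_r$ such that the $\Ad y_i$ span $\operatorname{End}(\fg)$. The map
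\[
\Phi(x_1,\dots,x_r)=\prod_iy_i[\gamma,x_i]y_i^{-1}
\]
sends $U_v^r$ into $Y_v^r$. Its differential at $1$,
\[
d\Phi(\xi_1,\dots,\xi_r)=\sum_i\Ad y_i\,(\Ad\gamma-1)\xi_i,
\]
is onto. In particular, for $v\in S'$, the set $Y_v^r$ is a conjugation invariant neighborhood of $1$.

\medskip
1. The group $G(K_v)$ is compact and connected, so $\omega_v$ is finite and every $g\in G(K_v)$ is a product of at most $\omega_v$ conjugates of $\gamma^{\pm1}$. The identity $[g_1g_2,x]=g_1[g_2,x]g_1^{-1}[g_1,x]$ then shows that $Y_v^{\omega_v}$ contains every commutator, and hence every element.

\medskip
2. An Eichler element is an element $1+ey$ of the Clifford algebra, where $e$ is an isotropic vector and $y\perp e$. It has conjugates arbitrarily close to $1$, so it lies in $Y_v^r$. It is enough to write each $g\in G(K_v)$ as a product of $3n+3$ Eichler elements.

Fix isotropic vectors $e,f$ with $ef+fe=1$. After multiplying $g$ by three Eichler elements, we may assume that it preserves the lines through $e$ and $f$: the first makes $ge$ nonorthogonal to $f$, the second moves the line of $ge$ to that of $e$, and the third moves the line of $gf$ to that of $f$. For an anisotropic $y\in V_0=\{e,f\}^\perp$, the element
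\[
w(y)=(1+ey)(1+q(y)^{-1}fy)(1+ey)=(e+q(y)^{-1}f)y
\]
acts on $V_0$ as the reflection in $y$. After multiplying by at most $n-2$ such elements, $g$ is trivial on $V_0$. Then $g=\lambda ef+\lambda^{-1}fe=w(\lambda y)w(y)^{-1}$ for some $\lambda\in K_v^\times$.

\medskip
3. Let $\ell=\ell_v$, and let $\fg_v$ be the lattice of integral matrices in $\fg\otimes K_v$. The map $\Ad$ is an isogeny onto the adjoint group, and it is \'etale over $O_v$ for almost all $v$. So the exact power of $\pi$ dividing $\Ad\gamma-1$ on $\fg_v$ exceeds $\pi^\ell$ by a bounded amount, which is zero for almost all $v$. By the choice of the $y_i$, there is $b\ge0$, independent of $\gamma$ and zero for almost all $v$, such that
\[
d\Phi(\fg_v^r)\supseteq\pi^{\ell+b}\fg_v.
\]
Choose $a>b$, equal to $1$ for almost all $v$, so large that $G_v(a)\subseteq U_v$ and that, for $j\ge a$, the exponential maps $\pi^j\fg_v$ onto $G_v(j)$ and satisfies $\exp\xi\equiv1+\xi\pmod{\pi^{j+b+1}}$ there.

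Let $x_i\in G_v(a)$ and $\xi_i\in\pi^j\fg_v$, where $j\ge a$. Up to a central factor, $\gamma$ is $1$ modulo $\pi^\ell$. Hence $[\gamma,\exp\xi_i]\equiv1+(\Ad\gamma-1)\xi_i$ modulo $\pi^{\ell+j+b+1}$. Together with $[\gamma,xx']=[\gamma,x]\,x[\gamma,x']x^{-1}$, this gives
\[
\Phi\big((x_i\exp\xi_i)_i\big)\equiv\Phi\big((x_i)_i\big)\cdot\big(1+d\Phi(\xi_1,\dots,\xi_r)\big)\pmod{\pi^{\ell+j+b+1}}.
\]
By successive approximation, $Y_v^r\supseteq G_v(\ell+a+b)$. This settles any fixed finite set of places. At the remaining places, we may assume that $G$ has good reduction, $|k_v|$ is large and odd, $U_v=G(O_v)$, $a=1$ and $b=0$. We have to show that a bounded power of $Y_v$ covers $G_v(\ell)/G_v(\ell+1)$.

If $\ell=0$, the image of $Y_v$ in the quasisimple group $G(k_v)$ is a normal set that is not central. A bounded power of it covers the simple quotient. Since the center has order at most $4$, Lemma \ref{lem:cover} gives the claim.

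If $\ell\ge1$, the quotient is $\fg(k_v)$, and $\gamma$ determines an element $\zeta\ne0$ in it. The image of $Y_v$ consists of the differences $(\Ad x-\Ad y)\zeta$ with $x,y\in G(k_v)$. The elements $\nu$ for which $1+\nu$ is an Eichler element span $\fg(k_v)$, so $[\nu,\zeta]\ne0$ for one of them. Since $\nu^2=0$,
\[
\big(\Ad(1+t\nu)-\Ad(1-t\nu)\big)\zeta=2t[\nu,\zeta].
\]
So the image of $Y_v$ contains a line. As $\fg(k_v)$ is irreducible, it is the sum of $\dim G$ conjugates of this line.
\end{proof}

\begin{corollary}\label{cor:commutators}
There is $N=N(n)$ such that every admissible $U$ contains an admissible subgroup in which every element is a product of $N$ commutators of elements of $U$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:local} to a noncentral $\gamma\in G(K)\cap U$. The elements of $Y_v$ are then commutators in $U_v$. At the definite places, use \cite{Got49} instead.
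\end{proof}

\begin{thebibliography}{CRRZ22}

\bibitem[AM22]{AM22} N. Avni and C. Meiri, \emph{On the model theory of higher rank arithmetic groups}, arXiv:2008.01793.

\bibitem[AM23]{AM23} N. Avni and C. Meiri, \emph{Conjugacy width in uniform higher rank arithmetic groups of orthogonal type}, arXiv:2304.13173.

\bibitem[AM25]{AM25} N. Avni and C. Meiri, \emph{Bounded generation for $\SL_n(\Lambda)$}, arXiv:2504.15383.

\bibitem[BMS67]{BMS67} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem[CK83]{CK83} D. Carter and G. Keller, \emph{Bounded elementary generation of $\SL_n(\mathcal O)$}, Amer. J. Math. 105 (1983), 673--687.

\bibitem[CRRZ22]{CRRZ22} P. Corvaja, A. Rapinchuk, J. Ren and U. Zannier, \emph{Non-virtually abelian anisotropic linear groups are not boundedly generated}, Invent. Math. 227 (2022), 1--26.

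\bibitem[CX09]{CX09} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009), 309--363.

\bibitem[ER06]{ER06} I. Erovenko and A. Rapinchuk, \emph{Bounded generation of $S$-arithmetic subgroups of isotropic orthogonal groups over number fields}, J. Number Theory 119 (2006), 28--48.

\bibitem[Got49]{Got49} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949), 270--272.

\bibitem[Kne79]{Kne79} M. Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. 311/312 (1979).

\bibitem[LS01]{LS01} M. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. 154 (2001), 383--406.

\bibitem[Neu99]{Neu} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem[OM63]{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

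\bibitem[PR94]{PR94} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[Tav90]{Tav90} O. I. Tavgen, \emph{Bounded generability of Chevalley groups over rings of $S$-integer algebraic numbers}, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 97--122.

\end{thebibliography}

\end{document}
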